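\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newenvironment{pf}{\noindent{\bf Proof\quad}}{\ $\square$\bigskip}
\newcommand{\CC}{{\cal C}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tens}{\otimes}
\newcommand{\Rep}{{\rm Rep}\,}
\newcommand{\Vect}{{\rm Vec}}

\begin{document}

\begin{center}
{\Large COUNTING SEMISIMPLE HOPF ALGEBRAS\\[4pt] BY FINITE GROUP FACTORIZATIONS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf ABSTRACT} We show that the number of semisimple Hopf algebras of dimension $p^n$ in characteristic zero is $p^{n^3/8+O(n^{11/4})}$, uniformly in the prime $p$. This is the Hopf algebra counterpart of the Higman--Sims theorem, in which the constant is $2/27$. The rate is attained by bicrossproducts with cocycles. For integral fusion categories the constant is $1/6$. It follows that the quantum double $D(H)$ is almost never a twisting of the double of a group, and that almost no integral fusion category of dimension $p^n$ comes from a Hopf algebra. We also count the group-theoretical Hopf algebras of arbitrary dimension.
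\end{quote}

\section{INTRODUCTION}

An exact factorization $X=GM$ of a finite group yields a bicrossproduct Hopf algebra $H$ of dimension $|X|$, possibly deformed by cocycles \cite{Kac,Tak,Maj}. Beggs, Gould and Majid \cite{BGM} regarded this construction as a principal source of Hopf algebras which are neither commutative nor cocommutative, and set out to read the properties of $H$ from $X$. In the absence of cocycles they obtained self-dualities of $H$ from automorphisms of $X$, and proved that $D(H)$ is a twisting of $D(X)$. So these examples give no braided categories beyond those given by groups. With cocycles one obtains the twisted doubles of $X$ instead \cite{Nat}.

One would like to know how much of the whole supply of semisimple Hopf algebras such constructions account for. \c Stefan \cite{Ste} proved that the supply is finite in each dimension. Lists are known in small cases, such as $p^3$ \cite{Mas} and $16$ \cite{Kas}. For groups, the question of size was answered by Higman \cite{Hig} and Sims \cite{Sim}: there are $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$. Pyber \cite{Pyb} extended the upper bound to all orders. We know of no earlier determination of the corresponding rate for Hopf algebras.

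We prove here that the number $h(p^n)$ of isomorphism classes of semisimple Hopf algebras of dimension $p^n$ satisfies
\begin{equation}\label{main}
h(p^n)=p^{\,n^3/8+O(n^{11/4})}.
\end{equation}
The lower bound comes from cocycle bicrossproducts of two elementary abelian groups. Thus on the logarithmic scale bicrossproducts do account for the whole supply. The number of braided categories $\Rep D(H)$ grows at the same rate. The Hopf algebras whose doubles are twistings of doubles of groups, on the other hand, make up a proportion $p^{-11n^3/216+O(n^{11/4})}$ of the total.

The main work is the upper bound. By theorems of Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO,Ost}, every Hopf algebra in question comes from a factorization $X=GM$, in general not exact, together with a 3-cocycle on $X$. The same description was recently used to study exponents \cite{Li}. Counting the groups and the cocycles separately gives too large a constant, so we build the two together. From Sims we take the idea that a subgroup with few generators controls most of the structure; see also \cite{Ner,BNV}. In place of his analysis of commutators we measure the remaining freedom by invertible objects in centres of categories. The nondegeneracy condition on $G\cap M$ then reduces the problem to counting three-element subsets which meet both halves of a set, and this is the origin of $1/8$.

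The paper is arranged as follows. Section~2 gives the lower bound. Section~3 contains two lemmas on central objects. In Section~4 we build a factorization in steps of index $p$ and bound the choices at each step, and in Section~5 we sum these bounds. Section~6 treats quantum doubles and dimensions which are not prime powers.

\subsection*{Preliminaries}

The field $k$ is algebraically closed of characteristic zero. Logarithms are to base $p$, and the constants implied by $O(\ )$ are absolute. We suppress associativity constraints.

A {\em pointed} fusion category $\CC=\Vect_X^\omega$ is given by the group $X$ of classes of its simple objects and a class $\omega\in H^3(X,k^\times)$. We often use one letter for a simple object and its class. A subgroup $Y$ spans a subcategory $\CC_Y$.

A {\em subgroup algebra} on $G\subset X$ is an algebra $A=\bigoplus_{g\in G}A_g$ in $\CC$, with $A_g$ simple of class $g$ and all products $A_g\tens A_h\to A_{gh}$ invertible. If there are any on $G$, their isomorphism classes form a torsor over $H^2(G,k^\times)$. The automorphisms of $A$ are the characters of $G$. If $B$ is a subgroup algebra on $M$, then $A$ and $B$ differ on $S=G\cap M$ by a class $\eta\in H^2(S,k^\times)$. We call $(\CC,A,B)$ a {\em factorization} of order $|X|$ if
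\[ X=GM\quad\hbox{and the twisted group algebra $k_\eta S$ is a matrix algebra.}\]
An isomorphism of factorizations is a tensor equivalence preserving $A$ and $B$ up to algebra isomorphism. We use three known results.

\begin{itemize}
\item[(R1)] \cite{Ost} Every fusion category Morita equivalent to $\CC$ is the category of $A$-bimodules for a subgroup algebra $A$. Its indecomposable module categories are the categories of $A$-$B$-bimodules, with $B$ a subgroup algebra. Such a module category has just one simple object, and so is a fibre functor, exactly when $(\CC,A,B)$ is a factorization.
\item[(R2)] \cite{DGNO} Every integral fusion category of dimension $p^n$ is Morita equivalent to a pointed one.
\item[(R3)] \cite[Theorem 1.3]{ENO1} Extensions of a fusion category $\CC$ graded by a group $K$ are classified by a homomorphism from $K$ to the group of invertible $\CC$-bimodule categories, together with elements of torsors over $H^2(K,I(\CC))$ and $H^3(K,k^\times)$, subject to the vanishing of two obstructions. Here $I(\CC)$ is the abelian group of classes of invertible objects in the centre of $\CC$.
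\end{itemize}

By (R1) and Tannaka--Krein reconstruction, a factorization determines a semisimple Hopf algebra of dimension $|X|$ up to isomorphism. The Hopf algebras so obtained are called {\em group-theoretical}. By (R2) they include all those of dimension $p^n$.

\begin{lemma}\label{coh} If $P$ has order $p^r$ and is generated by $d$ elements, then
\[ \log|H^2(P,k^\times)|\le dr,\qquad \log|H^3(P,k^\times)|\le dr^2+r .\]
There are at most $p^{dr^2}$ such groups $P$.
\end{lemma}
\begin{pf}
The group $H^i(P,k^\times)$ is dual to the integral homology $H_i(P)$. Let $\bar P$ be the quotient of $P$ by a central subgroup of order $p$. By induction and universal coefficients, $H_2(\bar P,\F_p)$ and $H^2(\bar P,\F_p)$ have dimension at most $d(r-1)+d=dr$. Since $H_2(\Z_p)=0$ and $|H_3(\Z_p)|=p$ for the cyclic group $\Z_p$, the spectral sequence of the extension gives
\[ |H_2(P)|\le p^d\,|H_2(\bar P)|,\qquad |H_3(P)|\le p^{dr+1}|H_3(\bar P)| .\]
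There are at most $p^{dr}$ extensions $P$ of a given $\bar P$. All three claims follow by induction.
\end{pf}

A group of order at most $p^n$ and $p$-power order has at most $p^{n^2}$ subgroups. So a pointed category on such a group has at most $p^{2n^2}$ classes of subgroup algebras.

\section{Bicrossproducts with cocycles}

Let $M=\F_p^a$ and $G=\F_p^b$ with $a+b=n$, and let $\xi$ be a primitive $p$-th root of unity. Take trilinear forms $\sigma$ on $M\times M\times G$ and $\tau$ on $G\times G\times M$. On the space with basis $s\tens\delta_u$, for $s\in M$ and $u\in G$, put
\begin{align*}
(s\tens\delta_u)(t\tens\delta_v)&=\delta_{u,v}\,\xi^{\sigma(s,t,u)}\,(s+t)\tens\delta_u,\\
\Delta(s\tens\delta_u)&=\sum_{x+y=u}\xi^{\tau(x,y,s)}\,s\tens\delta_x\tens s\tens\delta_y,\\
S(s\tens\delta_u)&=\xi^{\tau(u,u,s)-\sigma(s,s,u)}\,(-s)\tens\delta_{-u},
\end{align*}
with $1=\sum_u0\tens\delta_u$ and $\epsilon(s\tens\delta_u)=\delta_{u,0}$. The Hopf algebra axioms follow directly from trilinearity. The result $H(\sigma,\tau)$ is an extension of the kind introduced by Kac \cite{Kac}. It is a sum of twisted group algebras, hence semisimple. The dual basis shows that $H(\sigma,\tau)^*\cong H(\tau,\sigma)$, with $G$ and $M$ exchanged.

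\begin{propos}\label{lower} The $H(\sigma,\tau)$ fall into at least $p^{ab(n-2)/2-n^2}$ isomorphism classes. Hence $\log h(p^n)\ge n^3/8-O(n^2)$.
\end{propos}
\begin{pf}
The Hopf algebra $H=H(\sigma,\tau)$ comes with Hopf embeddings $k(G)\subset H$ and $k(M)\subset H^*$. These determine the line through $s\tens\delta_u$: it consists of those $h$ with $\delta_uh=h$ and $({\rm id}\tens\delta_s)\Delta h=h$. They therefore determine the dual lines too. The commutation factors between these lines give
\[ \sigma(s,t,u)-\sigma(t,s,u),\qquad \tau(x,y,s)-\tau(y,x,s).\]
A Hopf algebra of dimension $p^n$ has at most $p^n$ group-like elements, so it has at most $p^{bn}p^{an}=p^{n^2}$ such pairs of embeddings. The displayed forms are arbitrary forms alternating in their first two variables. The number of pairs of these is $p$ to the power $b\binom a2+a\binom b2=ab(n-2)/2$. For the last claim take $a=\lfloor n/2\rfloor$.
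\end{pf}

\begin{example}{\rm If $n=2a$, $G=M$ and $\sigma=\tau$, then $H(\sigma,\tau)$ is self-dual. The same argument gives at least $p^{n^3/16-O(n^2)}$ self-dual Hopf algebras of dimension $p^n$.}
\end{example}

\section{Central objects}

Let $\CC$ be pointed with group $Y$. An element $\zeta\in I(\CC)$ is a simple object, whose class $w$ we call its {\em degree}, together with a half-braiding. The degree is central in $Y$, and the elements of degree $1$ are the characters of $Y$. Thus $|I(\CC)|\le|Y|^2$.

Let $A$ be a subgroup algebra on $G$. We say that $\zeta$ {\em lies in} $A$ if $w\in G$ and, on identifying $\zeta$ with $A_w$, the half-braiding with each $A_g$ is the composite
\[ A_g\tens A_w\cong A_{gw}=A_{wg}\cong A_w\tens A_g \]
given by the product of $A$. These elements form a subgroup of $I(\CC)$. A character lies in $A$ exactly when it is trivial on $G$.

The first lemma is the only place in Sections 3--5 where the definition of a factorization is used.

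\begin{lemma}\label{trans} Let $(\CC,A,B)$ be a factorization and $Y$ any subgroup of $X$. The number of elements of $I(\CC_Y)$ which lie in both $A\cap\CC_Y$ and $B\cap\CC_Y$ is at most
\[ \frac{[G:G\cap Y]\,[M:M\cap Y]}{[X:Y]} .\]
\end{lemma}
\begin{pf}
Write $G'$, $M'$, $S'$ for the intersections of $G$, $M$, $S$ with $Y$. The elements in question form a group. Those of degree $1$ are characters trivial on $G'$ and $M'$, so they number at most
\[ |Y|/|G'M'|=|Y||S'|/|G'||M'|.\]
The degrees which occur form a subgroup $R\subset S'$. For $w\in R$ and $g\in S'$, the products of $A$ and $B$ give the same exchange of $g$ with $w$. This says that $k_\eta R$ is central in $k_\eta S'$.

Now $k_\eta S$ is a matrix algebra, and it is free over the commutative semisimple algebra $k_\eta R$. So the $|R|$ primitive idempotents of $k_\eta R$ have equal rank, and the commutant of $k_\eta R$ has dimension $|S|/|R|$. Hence $|R|\le|S|/|S'|$. Multiply the two bounds and use $|S|=|G||M|/|X|$.
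\end{pf}

Next let $\CC\subset\CC'$ be pointed, with groups $Y\subset Y'$, where $Y$ is normal of index $p$. Fix $y\in Y'\setminus Y$. Conjugation gives an action $\zeta\mapsto{}^g\zeta$ of $Y'$ on $I(\CC)$, which is trivial on $Y$. Put
\[ N(\zeta)=\zeta\cdot{}^y\zeta\cdots{}^{y^{p-1}}\zeta .\]

\begin{lemma}\label{aut} Let $\Psi$ be a tensor autoequivalence of $\CC'$ which is the identity on $\CC$ and satisfies $\Psi(y)\in Yy$. Then $\Psi(y)\tens y^{-1}$ underlies an element $\zeta(\Psi)\in I(\CC)$ with the following properties.

(i) $N(\zeta(\Psi))=1$.

(ii) If $\zeta(\Psi)=\zeta(\Psi')$, there is a monoidal isomorphism $\Psi\cong\Psi'$ which is the identity on $\CC$.

(iii) Let $A'$ be a subgroup algebra in $\CC'$ not contained in $\CC$, and put $A=A'\cap\CC$. If some algebra isomorphism $\Psi(A')\to A'$ is the identity on $A$, then $\zeta(\Psi)$ lies in $A$.
\end{lemma}
\begin{pf}
For simple $g\in\CC'$ put $\zeta_g=\Psi(g)\tens g^{-1}\in\CC$. For $x\in\CC$ put $x'=g^{-1}\tens x\tens g\in\CC$. The tensor structure of $\Psi$ gives
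\begin{equation}\label{half}
x\tens\Psi(g)\cong\Psi(x\tens g)\cong\Psi(g\tens x')\cong\Psi(g)\tens x' .
\end{equation}
Tensoring with $g^{-1}$ on the right gives a half-braiding on $\zeta_g$. In $I(\CC)$ we have $\zeta_{gh}=\zeta_g\cdot{}^g\zeta_h$, and $\zeta_g=1$ for $g\in Y$. So $\zeta_g$ has a constant value $\zeta(\Psi)$ on the coset $Yy$, and $N(\zeta(\Psi))=\zeta_{y^p}=1$. This is (i).

Since $\Psi$ is the identity on $\CC$, we have $\zeta(\Psi\Psi')=\zeta(\Psi)\zeta(\Psi')$. For (ii) we may therefore suppose that $\zeta(\Psi)=1$ and that $\Psi'$ is the identity. Then $\Psi$ fixes every simple object. So we may take it to be the identity functor with tensor structure a 2-cocycle $c$ on $Y'$, equal to $1$ on $Y\times Y$. Let $e_g$ be the standard lifts in the central extension of $Y'$ by $k^\times$ defined by $c$. The $e_x$ with $x\in Y$ form a subgroup. By (\ref{half}), triviality of the half-braiding says that $c(x,y)=c(y,y^{-1}xy)$, that is, $e_y$ normalizes this subgroup. Rescale $e_y$ so that $e_y^p=e_{y^p}$. The splitting over $Y$ then extends to $Y'$. So $c$ is the coboundary of a cochain equal to $1$ on $Y$, which proves (ii).

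For (iii), choose $g\in Yy$ in the support of $A'$ and use the object $A'_g$. The given isomorphism identifies $\Psi(A'_g)$ with a component $A'_h$, so $\zeta_g\cong A'_h\tens (A'_g)^{-1}\cong A_{hg^{-1}}$. It is multiplicative and is the identity on $A$. Hence for $x$ a component of $A$ it turns (\ref{half}) into the isomorphism given by the product of $A'$. So $\zeta_g$ lies in $A$.
\end{pf}

\section{Building a factorization in stages}

Fix $n\ge1$ and put
\[ \kappa=\lceil n^{1/4}\rceil,\quad \ell=\lceil n^{1/2}\rceil,\quad d=\lfloor n/\kappa\rfloor,\quad t=2\kappa\ell .\]
Both $d$ and $t$ are $O(n^{3/4})$.

\begin{lemma}\label{greedy} A group $X$ of order $p^n$ has a subgroup $P$, generated by at most $d$ elements, such that $\log[\langle P,x_1,\dots,x_r\rangle:P]\le\kappa r$ for all $r$ and all $x_1,\dots,x_r\in X$.
\end{lemma}
\begin{pf}
Let $d(P)$ be the least number of generators of $P$, and choose $P$ to maximize $\log|P|-\kappa\,d(P)$. Comparison with the trivial subgroup gives $d(P)\le d$. Comparison with $\langle P,x_1,\dots,x_r\rangle$ gives the inequality.
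\end{pf}

For each factorization $(\CC,A,B)$ of order $p^n$ choose such a $P$, a chain
\[ P=Y_0\subset Y_1\subset\dots\subset Y_q=X \]
with each term normal of index $p$ in the next, and elements $y_j\in Y_j\setminus Y_{j-1}$. Let $\CC_j=\CC_{Y_j}$. Let $A^{(j)}$ and $B^{(j)}$ be the parts of $A$ and $B$ in $\CC_j$, with supports $G_j$ and $M_j$. Call $j$ a {\em $G$-step} if $G_j\ne G_{j-1}$, and an {\em $M$-step} if $M_j\neq M_{j-1}$. A step may be both, or neither.

Cut $\{1,\dots,q\}$ into consecutive blocks of length $\ell$, the last possibly shorter. There are at most $\ell$ blocks. To each pair of blocks, equal or not, attach the subgroup $Q$ generated by $P$ and the $y_i$ with $i$ in either block. There are at most $\ell^2$ of these subgroups, and $\log[Q:P]\le t$ by Lemma~\ref{greedy}. We write $Q_{ij}$ for the one attached to the blocks of $i$ and $j$.

The {\em pattern} consists of $q$, the set of $G$-steps, the set of $M$-steps, and for each $Q$ the set of steps at which $Q\cap Y_j$ grows. There are $2^{O(n^2)}$ patterns. The {\em $j$-th stage} is the category $\CC_j$ together with
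\[ Y_0,\dots,Y_j,\qquad y_1,\dots,y_j,\qquad A^{(j)},\ B^{(j)},\qquad\hbox{all the } Q\cap Y_j .\]
Stages are counted up to tensor equivalences preserving these data. In the rest of this section the pattern is fixed, and we consider only stages which arise from a factorization with this pattern.

Let $\ZZ_i\subset I(\CC_i)$ be the subgroup of elements with degree in $P$. Restricting half-braidings gives homomorphisms $\ZZ_i\to\ZZ_{i-1}$, and hence $\rho:\ZZ_i\to\ZZ_0$. The kernel of $\rho$ consists of the characters of $Y_i$ trivial on $P$. The images $\rho(\ZZ_i)$ decrease with $i$, so the numbers
\[ s_i=\log[\rho(\ZZ_{i-1}):\rho(\ZZ_i)]\quad\hbox{satisfy}\quad s_1+\dots+s_j\le2n .\]

Let $U$ be the $\F_p$-space of elements of order dividing $p$ in $\ZZ_0$. Let $U_A$ and $U_B$ be the subspaces of elements lying in $A^{(0)}$ and $B^{(0)}$. Define
\begin{align*}
m_i&=\dim U+i,\\
a_i&=\dim(U/U_A)+\#\{\hbox{$G$-steps}\le i\},\\
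b_i&=\dim(U/U_B)+\#\{\hbox{$M$-steps}\le i\},\\
e&=a_q+b_q-m_q .
\end{align*}
These numbers depend only on the pattern and the zeroth stage. Since $P$ has at most $p^d$ characters of order dividing $p$, we have $\dim U\le\log|P|+d$, and so
\begin{equation}\label{mq} m_q\le n+d .\end{equation}
The logarithm of the bound of Lemma~\ref{trans} for $Y=Y_i$ is
\[ \gamma_i=(a_q-a_i)+(b_q-b_i)-(q-i)=m_i-a_i-b_i+e .\]
In particular $\gamma_i\ge0$. That lemma also gives $\dim(U_A\cap U_B)\le\gamma_0$, whence
\[ e=\gamma_0+\dim U-\dim U_A-\dim U_B\ge0 .\]

For a subset $T$ of the two symbols $G,M$, let $E_i(T)$ be the group of those $\zeta\in\ZZ_{i-1}$ which satisfy $N(\zeta)=1$, lie in $A^{(i-1)}$ if $G\in T$, and lie in $B^{(i-1)}$ if $M\in T$. Here $N$ is formed with $y_i$. Put
\[ n_i(\emptyset)=m_i,\quad n_i(G)=m_i-a_i,\quad n_i(M)=m_i-b_i,\quad n_i(G,M)=\gamma_i .\]

\begin{lemma}\label{size} $\log|E_i(T)|\le n_{i-1}(T)+s_i+\kappa$.
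\end{lemma}
\begin{pf}
For $T=\{G,M\}$ this follows from Lemma~\ref{trans}. In the other cases we first show that $E'=\{\zeta\in E_i(T):\rho(\zeta)\in U\}$ has index at most $p^{s_i+\kappa}$ in $E_i(T)$.

The subgroup $E''$ of those $\zeta\in E_i(T)$ with $\rho(\zeta)\in\rho(\ZZ_i)$ has index at most $p^{s_i}$. Any $\zeta\in E''$ is a product $\zeta_1\chi$, where $\zeta_1$ is the restriction of an element of $\ZZ_i$ and $\chi$ is a character of $Y_{i-1}$ trivial on $P$. The half-braiding with $y_i$ shows that $y_i$ fixes $\zeta_1$. So $N(\zeta)=1$ gives
\[ \rho(\zeta)^p=\rho(\zeta_1)^p=N(\chi)^{-1}|_P .\]
The right side depends only on the restriction of $\chi$ to $\langle P,y_i\rangle\cap Y_{i-1}$. This group contains $P$ with index at most $p^\kappa$, and $\chi$ is trivial on $P$. So the homomorphism $\zeta\mapsto\rho(\zeta)^p$ takes at most $p^\kappa$ values on $E''$. Its kernel is contained in $E'$, which proves the claim.

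If $T$ is empty, then $\rho$ maps $E'$ into $U$, with kernel of order at most $[Y_{i-1}:P]=p^{i-1}$. If $T=\{G\}$, it maps $E'$ into $U_A$, and the kernel consists of characters trivial on $\langle P,G_{i-1}\rangle$. The intersection of this subgroup with the chain grows at every $G$-step below $i$. So its index in $Y_{i-1}$ is at most $p$ to the power $i-1-\#\{\hbox{$G$-steps}<i\}$. In each case $\log|E'|\le n_{i-1}(T)$. The case $T=\{M\}$ is the same.
\end{pf}

For $1\le i<j\le q$, let $T_{ij}$ contain $G$ if $i$ and $j$ are both $G$-steps, and $M$ if they are both $M$-steps. Put
\[ L_{ij}=\min_{T\subset T_{ij}}n_{i-1}(T).\]
Let $c_j$ be the number of subgroups $Q$ for which $Q\cap Y_j$ grows at step $j$.

\begin{propos}\label{step} A given $(j-1)$-th stage extends to at most $p^{\lambda_j}$ different $j$-th stages, where
\[ \lambda_j=\sum_{i<j}L_{ij}+nc_j+O(n^{7/4}).\]
\end{propos}
\begin{pf}
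Fix a representative of the $(j-1)$-th stage, and write $A$, $B$ for $A^{(j-1)}$, $B^{(j-1)}$. An extension gives a tensor autoequivalence $\Phi=y_j\tens(\ )\tens y_j^{-1}$ of $\CC_{j-1}$.

\medskip\noindent{\em (a) Reduction to counting $\Phi$.} The class of $\Phi$ determines the bimodule category $y_j\tens\CC_{j-1}$. By (R3) there are then at most $p^{2n+1}$ choices for the graded extension $\CC_j$. There are at most $p^n$ choices for each of $y_j$, $G_j$ and $M_j$, and for each $Q\cap Y_j$ which grows, since each of these subgroups needs at most one new generator. Given $G_j$, the classes of algebras $A^{(j)}$ extending $A$ are permuted transitively by the kernel of
\[ H^2(G_j,k^\times)\to H^2(G_{j-1},k^\times).\]
This kernel is trivial unless $j$ is a $G$-step. In that case it embeds in $H^1(\Z_p,{\rm Hom}(G_{j-1},k^\times))$, because $H^2(\Z_p,k^\times)=0$, and so has order at most $p^n$. The same holds for $B^{(j)}$. Thus each $\Phi$ accounts for at most $p^{nc_j+O(n)}$ extensions.

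\medskip\noindent{\em (b) Conditions on $\Phi$.} Since $Q_{ij}$ contains $P$, $y_i$ and $y_j$, we have
\begin{equation}\label{inQ}
\Phi(P)\subset Q_{ij}\cap Y_{j-1},\qquad \Phi(y_i)\in Q_{ij}\cap Y_{j-1}\qquad(1\le i<j).
\end{equation}
If $j$ is a $G$-step, then $xy_j\in G$ for some $x\in Y_{j-1}$. Conjugation by the corresponding component of $A^{(j)}$ preserves $A$. So there is an algebra isomorphism
\[ \phi:\Phi(A)\to A^\sharp,\qquad A^\sharp=x^{-1}\tens A\tens x .\]
If $j$ is an $M$-step there is likewise an isomorphism $\psi:\Phi(B)\to B^\sharp$. At the cost of a factor $p^{2n}$ we fix $A^\sharp$ and $B^\sharp$.

A {\em candidate} is a tensor autoequivalence $\Phi$ satisfying (\ref{inQ}), together with such a $\phi$ if $j$ is a $G$-step and such a $\psi$ if $j$ is an $M$-step. Two candidates are {\em $i$-equivalent} if there is a monoidal isomorphism $\nu:\Phi|_{\CC_i}\to\Phi'|_{\CC_i}$ with $\phi'\nu=\phi$ on $\Phi(A^{(i)})$ and $\psi'\nu=\psi$ on $\Phi(B^{(i)})$. Conditions on absent maps are omitted. It suffices to count the $(j-1)$-equivalence classes.

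\medskip\noindent{\em (c) The $0$-equivalence classes.} There are at most $p^{dn}$ homomorphisms $P\to Y_{j-1}$. By Lemma~\ref{coh}, each underlies at most $p^{dn}$ classes of tensor functors. The restrictions of $\phi$ and $\psi$ are then determined up to characters of $G_0$ and $M_0$. So there are at most $p^{2dn+2n}$ classes.

\medskip\noindent{\em (d) From $i-1$ to $i$.} Fix an $(i-1)$-equivalence class, where $1\le i<j$. The subgroup $\Phi(P)$ is the same for all its members, and has index at most $p^t$ in $Q_{ij}\cap Y_{j-1}$. By (\ref{inQ}) the class splits into at most $p^t$ parts according to the coset $\Phi(P)\Phi(y_i)$.

Fix one part and one member $\Phi$ of it. For each member $\Phi'$ choose an $(i-1)$-equivalence with $\Phi$. We use it to regard $\Psi=\Phi^{-1}\Phi'$ as the identity on $\CC_{i-1}$. We have $\Psi(y_i)\in Py_i$. So $\Psi$ preserves $\CC_i$, and Lemma~\ref{aut} gives $\zeta(\Psi)\in\ZZ_{i-1}$ with $N(\zeta(\Psi))=1$.

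If $j$ is a $G$-step, then $\phi^{-1}\phi'$ gives an algebra isomorphism $\Psi(A^{(i)})\to A^{(i)}$ which is the identity on $A^{(i-1)}$. If $i$ is a $G$-step as well, then $\zeta(\Psi)$ lies in $A^{(i-1)}$ by Lemma~\ref{aut}(iii). The same applies to $B$. Hence $\zeta(\Psi)\in E_i(T_{ij})$.

Suppose two members give the same $\zeta$. By Lemma~\ref{aut}(ii), the chosen isomorphism between their restrictions to $\CC_{i-1}$ extends to $\CC_i$. Under this isomorphism their maps $\phi$ differ on $A^{(i)}$ by a character of $G_i/G_{i-1}$, and their maps $\psi$ by a character of $M_i/M_{i-1}$. So each $\zeta$ accounts for at most $p^2$ of the $i$-equivalence classes.

Now $E_i(T_{ij})\subset E_i(T)$ for every $T\subset T_{ij}$. By Lemma~\ref{size}, our class therefore splits into at most
\[ p^{\,L_{ij}+s_i+\kappa+t+2}\]
classes under $i$-equivalence. Multiply over $i<j$, and use (a)--(c) and $\sum s_i\le2n$.
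\end{pf}

\section{The number of Hopf algebras}

It remains to add up the $L_{ij}$.

\begin{lemma}\label{sum} $\sum_{1\le i<j\le q}L_{ij}\le m_q^3/8$.
\end{lemma}
\begin{pf}
Place $a_0$ marks $G$ and $b_0$ marks $M$ at position $0$. Place a mark $G$ at each $G$-step and a mark $M$ at each $M$-step. This makes $m_q+e$ marks, with $e\ge0$. Delete $e$ of them, always from the lowest occupied position.

Let $a_i'$ and $b_i'$ count the surviving marks $G$ and $M$ in positions $\le i$. Put $a=a'_q$, $b=b'_q$ and $m=m_q$, so that $a+b=m$. For $i\ge1$ let $\alpha_i,\beta_i\in\{0,1\}$ count the surviving marks $G$ and $M$ at position $i$. We claim that
\[ L_{ij}\le m_{i-1}-\alpha_i\alpha_j\,a'_{i-1}-\beta_i\beta_j\,b'_{i-1}.\]
If at most one of $\alpha_i\alpha_j$ and $\beta_i\beta_j$ is nonzero, this follows from $a'_{i-1}\le a_{i-1}$ and $b'_{i-1}\le b_{i-1}$. If both are nonzero, then position $i$ has lost no mark, so all the deleted marks were below $i$. The right side then equals $m_{i-1}-a_{i-1}-b_{i-1}+e=\gamma_{i-1}$, and the claim holds again.

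Consider a set of $m$ points, with $m_0$ of them at position $0$ and one at each of the positions $1,\dots,q$. The sum $\sum_{i<j}m_{i-1}$ counts its three-element subsets having at most one point at position $0$. Thus
\[ \sum_{i<j}m_{i-1}=\binom m3-\binom{m_0}3-q\binom{m_0}2 .\]
In the same way
\[ \sum_{i<j}\alpha_i\alpha_j\,a'_{i-1}=\binom a3-\binom{a_0'}3-(a-a_0')\binom{a_0'}2 ,\]
and similarly for the marks $M$. We have $a-a_0'\le q$ and $b-b_0'\le q$. Also
\[ a_0'+b_0'=\max(0,\,a_0+b_0-e)=\max(0,\,m_0-\gamma_0)\le m_0 ,\]
so $\binom{a_0'}r+\binom{b_0'}r\le\binom{m_0}r$ for $r=2,3$. Combining these facts gives
\[ \sum_{i<j}L_{ij}\le\binom m3-\binom a3-\binom b3=\frac{ab(m-2)}2\le\frac{m^3}8 .\]
\end{pf}

\begin{theorem}\label{thm} (i) The number of factorizations of order $p^n$, and the number of semisimple Hopf algebras of dimension $p^n$, are both $p^{\,n^3/8+O(n^{11/4})}$.

(ii) The number of integral fusion categories of dimension $p^n$ is $p^{\,n^3/6+O(n^{11/4})}$.
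\end{theorem}
\begin{pf}
(i) By (R1) and (R2), there are at least as many factorizations as Hopf algebras. In view of Proposition~\ref{lower}, we need only bound the number of factorizations from above.

There are $2^{O(n^2)}$ patterns. A zeroth stage consists of $P$, a class in $H^3(P,k^\times)$ and two subgroup algebras. So by Lemma~\ref{coh} there are $p^{O(n^{11/4})}$ zeroth stages. Fix a pattern and a zeroth stage; this fixes all the $L_{ij}$ and $c_j$. Each $Q\cap Y_j$ grows at most $t$ times, so $\sum c_j\le t\ell^2=O(n^{7/4})$. By Proposition~\ref{step}, Lemma~\ref{sum} and (\ref{mq}), the logarithm of the number of final stages is at most
\[ \sum_{j=1}^q\lambda_j\le\frac{(n+d)^3}8+O(n^{11/4})=\frac{n^3}8+O(n^{11/4}).\]
The final stage includes the factorization, which proves (i).

(ii) Apply Section~4 to a pointed category alone, omitting $A$ and $B$. Only the case $T=\emptyset$ occurs, and Lemma~\ref{trans} is not needed. Now $L_{ij}=m_{i-1}$, and these have sum at most $\binom{m_q}3$. So there are at most $p^{n^3/6+O(n^{11/4})}$ pointed categories of dimension $p^n$. By (R1) and (R2), passing to all integral fusion categories costs a factor of at most $p^{2n^2}$.

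For the lower bound take $X=\F_p^n$. The group $H^3(X,k^\times)$ has order $p^{n+\binom n2+\binom n3}$. Two classes give equivalent categories only if they are related by ${\rm Aut}(X)$, which has order at most $p^{n^2}$.
\end{pf}

\section{Quantum doubles and other dimensions}

Every bicrossproduct $H$ of \cite{BGM} has $\Rep D(H)$ braided equivalent to $\Rep D(X)$ for a group $X$. The same is true of group algebras, their twistings and the duals of these. We can now say how special this property is.

\begin{corol} (i) As $H$ runs over the semisimple Hopf algebras of dimension $p^n$, the categories $\Rep D(H)$ fall into $p^{n^3/8+O(n^{11/4})}$ braided equivalence classes.

(ii) The proportion of these $H$ for which $\Rep D(H)$ is braided equivalent to $\Rep D(X)$ for some finite group $X$ is $p^{-11n^3/216+O(n^{11/4})}$.

(iii) The proportion of integral fusion categories of dimension $p^n$ which have a fibre functor is $p^{-n^3/24+O(n^{11/4})}$.
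\end{corol}
\begin{pf}
The category $\Rep D(H)$ is the centre of $\Rep H$. Two fusion categories have braided equivalent centres exactly when they are Morita equivalent \cite[Theorem 3.1]{ENO2}. By (R1) and (R2), a Morita class of dimension $p^n$ accounts for at most $p^{4n^2}$ Hopf algebras. So (i) and (iii) follow from Theorem~\ref{thm}.

For the same reason, the number of $H$ in (ii) lies between the number of groups of order $p^n$ and $p^{4n^2}$ times that number. By \cite{Hig,Sim} it is $p^{2n^3/27+O(n^{8/3})}$, and $1/8-2/27=11/216$.
\end{pf}

Finally we pass to arbitrary dimension $N=\prod p^{n_p}>1$, and write $\mu=\max n_p$. We use three facts about finite groups.
\begin{itemize}
\item If $X=GM$, then for each $p$ there are Sylow $p$-subgroups $G_p$ of $G$ and $M_p$ of $M$ such that $G_pM_p$ is a Sylow subgroup of $X$ \cite[Satz VI.4.6]{Hup}.
\item The number of groups of order $N$ with prescribed Sylow subgroups is $N^{O(\mu)}$ \cite{Pyb}.
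\item A group whose Sylow subgroups are each generated by $\mu$ elements is generated by $\mu+1$ elements \cite{Gur,Luc}.
\end{itemize}

\begin{corol}\label{allN} The number of group-theoretical Hopf algebras of dimension $N$ is
\[ N^{O(\mu^{7/4})}\prod_p p^{\,n_p^3/8}.\]
In particular it is at most $N^{\mu^2/8+O(\mu^{7/4})}$.
\end{corol}
\begin{pf}
Let $(\CC,A,B)$ be a factorization of order $N$, and choose $X_p=G_pM_p$ as above. Comparing orders shows that $S_p=G_p\cap M_p$ is a Sylow subgroup of $S$. Let $W$ be a simple $k_\eta S_p$-module. The induced $k_\eta S$-module has dimension $[S:S_p]\dim W$, and this is a multiple of $|S|^{1/2}$. So $|S_p|^{1/2}$ divides $\dim W$, and $k_\eta S_p$ is a matrix algebra. Thus the restriction of $(\CC,A,B)$ to $X_p$ is a factorization of order $p^{n_p}$.

By Theorem~\ref{thm}, there are at most $N^{O(\mu^{7/4})}\prod p^{n_p^3/8}$ choices for the family of pairs $(X_p,\omega|_{X_p})$ up to isomorphism. There are then $N^{O(\mu)}$ choices for $X$. A class in $H^3(X,k^\times)$ is determined by its restrictions to one Sylow subgroup for each prime. This leaves at most $\prod|{\rm Aut}(X_p)|\le N^\mu$ choices for $\omega$. There are at most $N^{\mu+1}$ choices for each of $G$ and $M$. By restriction to Sylow subgroups and Lemma~\ref{coh}, there are at most $N^\mu$ choices for each of $A$ and $B$. This gives the upper bound.

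For the lower bound, take tensor products over $p$ of the Hopf algebras of Section~2. These are group-theoretical. The proof of Proposition~\ref{lower} applies with $G$ and $M$ the products of the elementary abelian groups involved. Each is generated by $\mu$ elements, so there are at most $N^{2\mu}$ pairs of embeddings.
\end{pf}

Semisimple Hopf algebras which are not group-theoretical exist in some dimensions that are not prime powers \cite{Nik}, and Corollary~\ref{allN} does not count them. Also, (\ref{main}) is a statement on the logarithmic scale, and does not show that a majority of the Hopf algebras of dimension $p^n$ are bicrossproducts. For the self-dual ones we have only the lower bound with constant $1/16$ from Section~2, and we do not know whether it is sharp.

\end{document}
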